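\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newcommand{\dbar}{\overline\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Complete heat kernel expansions]{Complete semi-classical heat kernel
expansions for the $\dbar$-Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
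Let $\Box^q_k$ be the $\dbar$-Neumann Laplacian on $L^k$-valued $(0,q)$-forms
over a smoothly bounded domain in a Hermitian manifold. We prove that the kernel
of $e^{-\frac tk\Box^q_k}$, rescaled at a boundary point, has a complete
asymptotic expansion as $k\to\infty$. The metric is arbitrary and independent of
$k$, and nothing is assumed about the Levi form. The expansion extends to the
boundary if and only if condition $Z(q)$ holds at the point. We also obtain a
complete expansion for the $k$-dependent metrics of Hsiao, Marinescu and Zhu.
Under $Z(q)$ we expand the heat trace to all orders, uniformly for bounded $t$,
show that logarithmic terms occur, and deduce a semi-classical Weyl law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a closed complex manifold, the heat kernel of the Kodaira Laplacian on high
powers of a line bundle is well understood. Bismut \cite{Bi87} found its leading
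term and deduced Demailly's holomorphic Morse inequalities \cite{De85}. Complete
expansions were obtained by Dai, Liu and Ma \cite{DLM06} (see also \cite{MM07})
and, uniformly for small time, by Ma, Marinescu and Zelditch \cite{MMZ15}.
Sequences of line bundles are treated in \cite{LMMW26}.

For the $\dbar$-Neumann problem with a fixed bundle, M\'etivier \cite{Me81}
proved a Weyl law, and Beals and Stanton \cite{BS} gave a small-time expansion
of the heat trace, with logarithmic terms, under condition $Z(q)$. In dimension
$n$, this condition holds at a boundary point if at least $n-q$ Levi eigenvalues
there are positive or at least $q+1$ are negative. Less is known for high tensor
powers. Berman \cite{Be05} proved Morse inequalities by stretching the metric in
the complex normal direction by a factor depending on $k$. For metrics of this
kind, and under $Z(q)$, Hsiao, Marinescu and Zhu \cite[Theorem 4.1]{HMZ26}
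obtained a boundary scaling limit of the heat kernel, without a rate. CR
analogues are found in \cite{HZ23} and, in the sense of distributions when
condition $Y(q)$ fails, in \cite{HHS25}.

We improve the theorem of Hsiao, Marinescu and Zhu in three ways. The limit
becomes a complete expansion. The metric may be any fixed Hermitian metric, as
in Bismut's theorem. Condition $Z(q)$ is needed only to reach the boundary
itself.

Let $M\Subset M'$ be an open set with smooth boundary $X$ in a Hermitian
manifold of complex dimension $n$, and let $L$ be a holomorphic Hermitian line
bundle on $M'$. Let $r$ be the signed distance to $X$, negative in $M$, and put
$\rho=-r$. The curvature $\cR^L$ defines endomorphisms $\dot\cR^L$ of $T^{1,0}M'$
and $\dot\cR^L_{b,x}$ of $T^{1,0}_xX$. The Levi form
$\cL=\pa\dbar r|_{T^{1,0}X}$ defines $\dot\cL_x$. Put
\[
\dot R^\eta_x=\dot\cR^L_{b,x}+2\eta\dot\cL_x ;
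\]
our $\eta$ is opposite in sign to that of \cite{HMZ26}. For a Hermitian
endomorphism $R$ with eigenvalues $\mu_1,\dots,\mu_d$, Bismut's density is
\[
\cH_q(t,R)=\prod_{j=1}^d\frac{\mu_j}{2\pi(1-e^{-t\mu_j})}
\sum_{|I|=q}\exp\Big(-t\sum_{j\in I}\mu_j\Big).
\]

Fix $x\in X$ and $0\le q\le n$. In Section~\ref{s:prelim} we choose unitary
frames near $x$ and coordinates $y=(\xi,\theta,\rho)$ with values in the closure
of $M_0=\R^{2n-2}\times\R\times(0,\infty)$. Let $K(t,y,y')$ be the kernel of
$e^{-\frac tk\Box^q_k}$ in this chart, and set
\[
A_{(k)}(t,y,y')=k^{-n-1}K(t,F_ky,F_ky'),\qquad
F_ky=(\xi/\sqrt k,\theta/k,\rho/k).
\]
Let $\Box^q_\eta$ be the Kodaira Laplacian on $\C^{n-1}$ with constant curvature
$\dot R^\eta_x$, and let $\tau$ be the projection onto tangential forms.

\begin{thm}[Boundary expansion]\label{t:main}
There are smooth kernels $A_j,B_j$ such that
\begin{equation}\label{e:main}
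A_{(k)}\sim\sum_{j\ge0}k^{-j/2}A_j+\log k\sum_{j\ge2}k^{-j/2}B_j
\end{equation}
in $C^\infty(\R_+\times M_0\times M_0)$. The leading term is
\begin{equation}\label{e:A0}
A_0(t,y,y')=\frac1\pi\int_0^\infty\eta\,
e^{i\eta(\theta-\theta')-\eta(\rho+\rho')}
e^{-t\Box^q_\eta}(\xi,\xi')\,\tau\,d\eta .
\end{equation}
If $Z(q)$ holds at $x$, then \eqref{e:main} holds in
$C^\infty(\R_+\times\ol M_0\times\ol M_0)$. If $Z(q)$ fails at $x$, then
$\tr A_0(t,y,y)\ge c_t\rho^{-2}$ with $c_t>0$, so the $A_{(k)}$ are not even
uniformly bounded near the origin.
\end{thm}

The limit \eqref{e:A0} differs from the model kernel of \cite{HMZ26}. With a
fixed metric, only tangential forms that are holomorphic in the normal variable
survive. For the stretched metrics we prove the following.

\begin{thm}[Metrics depending on $k$]\label{t:dep}
Let now $r=-\rho$ be any defining function with $|dr|=1$ on $X$. Let $a>0$ be
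smooth on $[0,\infty)$ with $a(s)\le C(1+s)$, and let $\epsilon>0$. Keep the
volume form, and use metrics on $(0,1)$-forms which on
$\{0\le\rho\le k^{\epsilon-1}\}$ differ from the given one only in that the
length of $\dbar r$ is multiplied by $k^{-1/2}a(k\rho)$. Then, in the
correspondingly normalized frames,
\[
A_{(k)}\sim\sum_{j\ge0}k^{-j/2}A^a_j\qquad\text{in }
C^\infty(\R_+\times M_0\times M_0).
\]
Here $A^a_0$ is the heat kernel in degree $q$ of $(D^a)^2$, with $D^a$ as in
\eqref{e:Da}. If $Z(q)$ holds at $x$, one may replace $M_0$ by $\ol M_0$.
\end{thm}

The metric of \cite{HMZ26} with parameters $R,\varepsilon$ is of this form, with
$a(s)=1$ for $s\le R$ and $a(s)=s$ for $s\ge R+\varepsilon$. Their model operator
is, up to normalization, the case $a\equiv1$. It arises when $R$ grows like a
small power of $k$.

We return to a fixed metric.

\begin{thm}[Heat trace]\label{t:trace}
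Assume $Z(q)$ on $X$ and let $t_0>0$. There are bounded functions
$\Theta_j,\Xi_j$ on $(0,t_0]$ such that
\begin{equation}\label{e:trace}
\Tr e^{-\frac tk\Box^q_k}\sim\sum_{j\ge0}\Theta_j(t)\Big(\frac kt\Big)^{n-j/2}
+\log\frac kt\;\sum_{j\ge1}\Xi_j(t)\Big(\frac kt\Big)^{n-j}
\end{equation}
as $k/t\to\infty$, uniformly for $k\ge1$ and $0<t\le t_0$. Moreover
\begin{equation}\label{e:Theta0}
t^{-n}\Theta_0(t)=\int_M\cH_q(t,\dot\cR^L)\,dv
+\frac1{2\pi}\int_X\int_0^\infty\cH_q(t,\dot R^\eta_x)\,d\eta\,dv_X(x).
\end{equation}
If $n\ge2$ and $q<n$, then for each $t$ there is a Hermitian metric with
$\Xi_1(t)\ne0$.
\end{thm}

For the trivial flat bundle, \eqref{e:trace} is an expansion of the type found by
Beals and Stanton. Formula \eqref{e:Theta0} gives a semi-classical Weyl law for
every fixed metric (Corollary~\ref{c:weyl}). We do not study the trace when
$Z(q)$ fails.

The difficulty with a fixed metric is that there are two boundary layers, of
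widths $k^{-1/2}$ and $k^{-1}$. We treat both at once by regarding the
$\theta$-frequencies of the two layers as independent variables. The logarithms
come from the frequencies in between, as in the singular asymptotics of Br\"uning
and Seeley \cite{BrS85}. Expanding a rescaled resolvent is the method of
\cite{DLM06,MM07}, and the scaling $F_k$ is that of \cite{Be05,HMZ26}. We also use
a Feshbach--Grushin reduction and the commutator technique of Kohn and Nirenberg
\cite{KN65}.

Section~\ref{s:prelim} fixes coordinates and collects interpolation facts.
Section~\ref{s:model} solves the model problem to all orders.
Theorems~\ref{t:main} and~\ref{t:dep} are proved in Section~\ref{s:kernel}, and
Theorem~\ref{t:trace} in Section~\ref{s:trace}.

\section{Preliminaries}\label{s:prelim}

We write $\jb s=(1+|s|^2)^{1/2}$. A differential operator is \emph{tangential} if
it does not involve $\pa_\rho$. Constants are locally uniform in $x$ and $t>0$,
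and uniform when the local weight of $L$ varies in a bounded subset of
$C^\infty$. Each estimate is asserted for $k$ large enough.

\subsection{Local coordinates near the boundary}
Let $\pa_\rho$ be the gradient of $\rho$. Put $T=-J\pa_\rho$ and
$\ol Z_n=(\pa_\rho-iT)/\sqrt2$. Complete $\ol Z_n$ to an orthonormal frame
$\ol Z_1,\dots,\ol Z_n$ of $T^{0,1}M'$ in which $\cL_x$ is diagonal, with entries
$\lambda_1\le\dots\le\lambda_{n-1}$. The fields $T$ and $\ol Z_j$, $j<n$, are
tangent to the level sets of $\rho$. Put $z_j=(\xi_{2j-1}+i\xi_{2j})/\sqrt2$.

\begin{lem}\label{l:coord}
There are coordinates $(\xi,\theta)$ on $X$ centered at $x$, extended to be
constant along $\pa_\rho$, and a unit frame of $L$ with connection form $\Gamma$,
such that for $j<n$
\begin{align*}
\ol Z_j&=\pa_{\bar z_j}-i\lambda_jz_j\pa_\theta+O(|y|)\pa_\xi
+O(|\xi|^2+|\theta|+\rho)\pa_\theta,\\
T&=\pa_\theta+O(\rho)\pa_\xi+O(\rho)\pa_\theta,\\
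\Gamma(\ol Z_j)&=\tfrac12\textstyle\sum_{l<n}\cR^L_x(Z_l,\ol Z_j)z_l
+c_j\rho+O(|y|^2),\\
\sqrt2\,\Gamma(\ol Z_n)&=\ell(\xi)+c_n\rho+O(|y|^2).
\end{align*}
Here the $c_j$ are constants and $\ell$ is a real linear form.
\end{lem}

\begin{proof}
Choose coordinates with $T=\pa_\theta$ on $X$ and $\ol Z_j=\pa_{\bar z_j}$ at $x$.
The form $\alpha=i(\dbar r-\pa r)|_X$ annihilates the $\ol Z_j$, $j<n$, and
$\alpha(T)=1$. So $\alpha=d\theta+\sum\alpha_i\,d\xi_i$ with $\alpha_i(0)=0$. Adding
a quadratic form in $\xi$ to $\theta$ makes $(\pa_{\xi_l}\alpha_i(0))$
antisymmetric. Since $d\alpha=2i\pa\dbar r$, we then have
\[
\alpha=d\theta+i\sum\lambda_j(z_jd\bar z_j-\bar z_jdz_j)
+O(|\xi|^2+|\theta|)\,d\xi .
\]
This gives the first two formulas. By a change of unit frame, the linear part of
$\Gamma$ can be made any imaginary linear primitive of $\cR^L_x$, with
$\Gamma(0)=0$. The choice
$\frac12\cR^L_x(\xi,d\xi)+\cR^L_x(\xi,\pa_\theta)d\theta
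+\rho\,\cR^L_x(\pa_\rho,\cdot)$ gives the last two.
\end{proof}

\subsection{The $\dbar$-Neumann Laplacian}
The operator $D_k=\dbar+\dbar^*$ on $L^k$-valued forms of all degrees is
self-adjoint on $\Dom\dbar\cap\Dom\dbar^*$, and $D_k^2=\Box_k$. Its domain is
stable under multiplication by smooth functions, and the elements smooth up to
$X$ form a core \cite[Proposition 2.1.1]{Ho65}.

Take $\rho_0>0$ so that the chart contains $\{|y|\le3\rho_0\}$. We represent forms
by their components in the above frames, multiplied by the square root of the
volume density. Kernels thus refer to Lebesgue measure. Let $e_j$ be exterior
multiplication by the form dual to $\ol Z_j$, and put
\[
\tau=e_n^*e_n,\qquad\gamma=(e_n-e_n^*)/\sqrt2,\qquad\gamma_0=(e_n+e_n^*)/\sqrt2 .
\]
The boundary condition is $e_n^*w|_{\rho=0}=0$, and
\begin{equation}\label{e:Dk}
D_k=\sum_{j=1}^n\Big(e_j\big(\ol Z_j+k\Gamma(\ol Z_j)\big)
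-e_j^*\big(Z_j+k\Gamma(Z_j)\big)\Big)+C_0(y)
\end{equation}
with a smooth matrix $C_0$ independent of $k$.

Let $h=k^{-1/2}$. Let $P_h$ be $hD_k$ written in the coordinates $y/h$, which we
again call $y$. Then $P_h-\gamma\pa_\rho$ is tangential, and $\gamma$ is
invertible. With $f(\zeta)=e^{-t\zeta^2}$ we have
\begin{equation}\label{e:cauchy}
e^{-\frac tk\Box_k}=f(P_h)
=\frac1{2\pi i}\int_{\mathcal C}f(\zeta)(P_h-\zeta)^{-1}d\zeta ,
\end{equation}
where $\mathcal C$ is the clockwise boundary of the strip
$|\operatorname{Im}\zeta|\le1$. If $K_h$ is the kernel of $f(P_h)$ in degree $q$,
then
\begin{equation}\label{e:AK}
A_{(k)}(t,y,y')=h^2K_h(\xi,h\theta,h\rho;\xi',h\theta',h\rho').
\end{equation}
Our arguments apply equally to $\pa_t^mf$, so we do not mention $t$-derivatives
again.

\subsection{Interpolation}
Let $\kappa$ be a kernel on a product of two boxes of fixed size, with operator
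norm $\|\kappa\|_{\rm op}$ on $L^2$. For every $m$ there is $m'$ such that
\begin{equation}\label{e:interp}
\|\kappa\|_{C^m}\le C\|\kappa\|_{\rm op}^{1/4}\|\kappa\|_{C^{m'}}^{3/4}.
\end{equation}
Indeed, $\|\kappa\|^2_{C^m}\le C\|\kappa\|_{L^2}\|\kappa\|_{C^{m'}}$. Also
$\|\kappa\|_{L^2}^2$ is at most $\|\kappa\|_{\rm op}$ times the trace norm, which is
at most $C\|\kappa\|_{C^{m'}}$.

The next lemma, a form of Richardson extrapolation, turns weak expansions into
smooth ones.

\begin{lem}\label{l:upgrade}
Let $\Omega\subset\R^d$ be an open box, and let $h$ range over a set stable under
$h\mapsto h/2$. Let $g_h$ be bounded in each $C^m(\ol\Omega)$ for small $h$.
Suppose there are distributions $g_j,g_j'$ such that for every $N$ there are
$C,l$ with
\[
\Big|\Big\langle g_h-\sum_{j\le N}h^j(g_j+g_j'\log h),\,
\phi_1\otimes\dots\otimes\phi_d\Big\rangle\Big|
\le Ch^N\prod_i\|\phi_i\|_{C^l}
\]
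for all product test functions on $\Omega$. Then $g_j,g_j'\in C^\infty(\ol\Omega)$,
and the expansion holds in $C^\infty(\ol\Omega)$. Each constant in the conclusion
is bounded linearly by finitely many constants in the hypotheses.
\end{lem}

\begin{proof}
By the kernel theorem the remainder is $O(h^N)$ in $H^{-s}(\Omega)$ for some
$s=s(N)$. Write the expansion at $2^{-i}h$ for $0\le i\le2N+1$. The sequences
$2^{-ij}$ and $i2^{-ij}$, $j\le N$, are a fundamental system of a linear
recurrence of order $2N+2$, so we can solve for the coefficients.

Take $N=j+2$, and let $g$ be $g_j$ or $g_j'$. We obtain $g=g^{(h)}+O(h)$ in
$H^{-s}$, where $g^{(h)}$ is a combination of the $g_{2^{-i}h}$ and is
$O(h^{-j-1})$ in every $H^m$. The exponent does not depend on $m$. Hence
interpolation gives $g^{(h)}-g^{(h/2)}=O(h^{1/2})$ in every $H^m$, and summing
shows that $g$ is smooth.

Now the remainder is $O(h^N)$ in $H^{-s}$ and $O(|\log h|)$ in every $H^m$. So it
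is $O(h^{N-1})$ in every $H^m$, and $N$ is arbitrary.
\end{proof}

\section{The model operators}\label{s:model}

\subsection{The tangential model}
For $\eta\in\R$ let
\[
\cD_b(\eta)=\sum_{j<n}(e_jd_j+e_j^*d_j^*),\qquad
d_j=\pa_{\bar z_j}+\tfrac12\sum_{l<n}\cR^L_x(Z_l,\ol Z_j)z_l+\eta\lambda_jz_j .
\]
Then $\Box^q_\eta$ is the restriction of $\cD_b(\eta)^2$ to tangential
$(0,q)$-forms. Mehler's formula \cite[\S1.6 and Appendix E]{MM07} gives
\begin{equation}\label{e:mehler}
|e^{-t\Box^q_\eta}(\xi,\xi')|\le\tr e^{-t\Box^q_\eta}(\xi,\xi)
=\cH_q(t,\dot R^\eta_x)=O(\jb\eta^{n-1}).
\end{equation}

\begin{lem}\label{l:Zq}
If $Z(q)$ holds at $x$, then $\cH_q(t,\dot R^\eta_x)\le Ce^{-c\eta}$ for
$\eta\ge0$, with $c>0$. Otherwise $\cH_q(t,\dot R^\eta_x)\ge c>0$ for $\eta\ge0$.
\end{lem}

\begin{proof}
The ordered eigenvalues are $\mu_j=2\eta\lambda_j+O(1)$. The term of $\cH_q$
indexed by $I$ is $\prod_{j\notin I}\psi(\mu_j)\prod_{j\in I}\psi(-\mu_j)$, where
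$\psi(\mu)=\mu/(2\pi(1-e^{-t\mu}))$. This function is positive and increasing,
grows linearly at $+\infty$ and decays exponentially at $-\infty$. Under $Z(q)$,
for each $I$ there is $j\in I$ with $\lambda_j>0$ or $j\notin I$ with
$\lambda_j<0$ (cf.\ \cite[Remark 3.3]{HMZ26}). If $Z(q)$ fails, then $q<n$ and
$I=\{1,\dots,q\}$ has no such $j$, so its term is bounded below.
\end{proof}

\subsection{The model on the half-space}
For independent real parameters $\sigma,\eta$, consider the operator in the
variables $(\xi,\rho)$
\[
\cD_0=\mathcal N+W,\qquad\mathcal N=\gamma\pa_\rho+\sigma\gamma_0,\qquad
W=\cD_b(\eta)+\ell(\xi)\gamma_0+\rho c .
\]
Here $c$ is the constant Hermitian matrix produced by the $c_j$ in \eqref{e:Dk}.
The constant coefficient part of $\cD_0$ is self-adjoint on the $H^1$ forms
satisfying the boundary condition. By cutting off at infinity, $\cD_0$ is
essentially self-adjoint on the compactly supported ones. Put
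$R_0=(\cD_0-\zeta)^{-1}$ for $\zeta\in\mathcal C$.

Let $\cE$ be the Fr\'echet space of all $w(\xi,\rho)$, $\rho>0$, such that every
$\xi^\alpha\pa_\xi^\beta\rho^lw$ is in $L^2$. Let $S^m$ be the class of families
$A(\sigma,\eta,\zeta)$ of operators on $\cE$, smooth in $(\sigma,\eta)$, such that
every seminorm of $\pa_\sigma^i\pa_\eta^lAw$ is at most
$C\jb\sigma^{m-i}\jb{\eta,\zeta}^C$ times some seminorm of $w$.

For $|\sigma|\ge1$ define operators $\Pi$ and $Q$ in the variable $\rho$ by the
kernels
\begin{align*}
\Pi&=2\sigma e^{-\sigma(\rho+\rho')}\tau,&
Q&=\mathbf 1_{\rho>\rho'}e^{-\sigma(\rho-\rho')}-e^{-\sigma(\rho+\rho')}
&&(\sigma\ge1),\\
\Pi&=0,&Q&=-\mathbf 1_{\rho<\rho'}e^{-\sigma(\rho-\rho')}&&(\sigma\le-1),
\end{align*}
and put $G=\sqrt2(Qe_n^*+Q^*e_n)$. Then $\Pi$ is the orthogonal projection onto
$\ker\mathcal N$. The range of $G$ satisfies the boundary condition, and
$\mathcal NG=1-\Pi$, $G\Pi=\Pi G=0$. Schur's test gives $\Pi\in S^0$ and
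$G,\rho\Pi,\Pi\rho\in S^{-1}$. Also $\Pi$ commutes with $\cD_b$, and
$\Pi\gamma_0\Pi=0$. Set
\[
E=(\cD_b-\zeta)^{-1}\Pi,\quad V=E+G(1-WE),\quad
Y=-\Pi\rho cE-(W-\zeta)G(1-WE).
\]

\begin{lem}\label{l:res}
We have $R_0\in S^0$ and $\rho R_0\in S^{-1}$. On $|\sigma|\ge1$,
$R_0-V\sum_{i<N}Y^i\in S^{-N}$ for all $N$.
\end{lem}

\begin{proof}
Conjugation by $e^{is\xi_j}$, $e^{is\rho}$ or $e^{s\pa_{\xi_j}}$ changes $\cD_0$ by
$s$ times a constant matrix, which is affine in $\eta$ and independent of
$\sigma$. Differentiating the conjugated resolvent in $s$ shows that $R_0$ acts
on $\cE$, with bounds polynomial in $\eta$ and uniform in $\sigma$. By the
resolvent identity the same holds for all $(\sigma,\eta)$-derivatives of $R_0$.
The argument applies to $(\cD_b-\zeta)^{-1}$ too. Hence $V\in S^0$ and
$\rho V,Y\in S^{-1}$.

Adding the identities
\begin{align*}
(\cD_0-\zeta)E&=\Pi+\Pi\rho cE+(1-\Pi)WE,\\
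(\cD_0-\zeta)G(1-WE)&=(1-\Pi)(1-WE)+(W-\zeta)G(1-WE)
\end{align*}
gives $(\cD_0-\zeta)V=1-Y$. Thus $R_0=V\sum_{i<N}Y^i+R_0Y^N$, and all
derivatives of the last term are $O(|\sigma|^{-N})$. Since $N$ is arbitrary, the
lemma follows.
\end{proof}

\subsection{The formal heat operator}
Let $w(\sigma,\eta)$ take values in $\cE$, with all derivatives bounded in
$\sigma$ and rapidly decreasing in $\eta$. Put
\[
I_hw=\frac1{2\pi}\int_\R e^{i\theta\sigma}w(\sigma,h\sigma)\,d\sigma .
\]
Operators on $I_hw$ correspond to operators on $w$ by the rules
\begin{equation}\label{e:rules}
\pa_\theta\leftrightarrow i\sigma,\quad h\pa_\theta\leftrightarrow i\eta,\quad
\theta\pa_\theta\leftrightarrow-(1+\sigma\pa_\sigma+\eta\pa_\eta),\quad
\theta\leftrightarrow i(\pa_\sigma+h\pa_\eta).
\end{equation}
In particular, by Plancherel's theorem,
\begin{equation}\label{e:planch}
\|y^\alpha\pa_\xi^\beta(h\pa_\theta)^lI_hw\|=O(h^{-1/2}).
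\end{equation}

The Taylor series of $P_h$ consists of constant matrices times monomials
$h^{|\beta|}y^\beta\pa_{y_i}$ and $h^{|\beta|\pm1}y^\beta$. In
$h^{|\beta|}y^\beta\pa_\theta$ we apply the second rule if $y^\beta$ is a nonconstant
monomial in $\xi$ alone, the third if $y^\beta$ contains $\theta$, and the first
otherwise. To all remaining factors $\theta$ we apply the fourth rule. By
Lemma~\ref{l:coord}, the result is a formal series
$\mathbf D=\sum_{j\ge0}h^j\cD_j$ that begins with the above $\cD_0$. For $j\ge1$,
each term of $\cD_j$ is a matrix times a product of
$\xi,\pa_\xi,\rho,\eta,\pa_\eta,\pa_\sigma$, followed by at most one factor
$\sigma\pa_\sigma$ or $\sigma\rho$.

The formal inverse of $\mathbf D-\zeta$ is $\mathbf R=\sum h^jR_j$, where
\[
R_j=-R_0\sum_{i=1}^j\cD_iR_{j-i}\qquad(j\ge1).
\]
Let $\Psi^m$ consist of the finite sums $\sum A_{il}\pa_\sigma^i\pa_\eta^l$ with
$A_{il}\in S^{m+i}$, so that $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$. For $j\ge1$ we
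have $\cD_j\in\Psi^1$, but $\cD_jR_0\in\Psi^0$ because $\sigma\rho R_0\in S^0$.
Hence
\begin{equation}\label{e:order0}
R_j\in\Psi^0\qquad\text{for every }j .
\end{equation}
Define $\mathbf H[f]=\sum h^jH_j[f]=\frac1{2\pi i}\int_{\mathcal C}f\,\mathbf R\,d\zeta$.

Let $u(\xi,\theta)$ and $v(\xi,\theta)$ be smooth forms of degree $q$ supported in
a fixed compact set. Write $\hat u(\xi,\eta)=\int e^{-i\theta\eta}u\,d\theta$. Let
$b_j(\sigma,\eta,\rho,\rho')$ be the kernel of the sesquilinear form
\[
(\varphi,\psi)\longmapsto\frac1{2\pi}
\big(H_j[f](\hat u\varphi),\hat v\psi\big)_{L^2(d\xi\,d\rho)}
\]
on functions of $\rho$. Constants below are bounded by
$C\|u\|_{C^l}\|v\|_{C^l}$ for some $l$.

\begin{prop}\label{p:symbol}
The kernel $b_j$ is smooth in $\eta$ and in $\rho,\rho'\ge0$. There are
polynomials $p_{jm}(\eta,s,s')$ in $(s,s')$, with coefficients Schwartz in $\eta$,
such that for every $N$
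\begin{equation}\label{e:symbol}
b_j=\mathbf 1_{\sigma\ge1}\sum_{0\le m<N}\sigma^{1-m}
p_{jm}(\eta,\sigma\rho,\sigma\rho')e^{-\sigma(\rho+\rho')}+r_{jN},
\end{equation}
where for all $l,\alpha,N'$
\begin{equation}\label{e:rem}
|\pa_\eta^l\pa^\alpha_{\rho,\rho'}r_{jN}|\le
C\jb\sigma^{1-N+|\alpha|}\jb\eta^{-N'}\jb{\rho,\rho'}^C .
\end{equation}
Moreover $p_{00}=\frac1\pi(e^{-t\Box^q_\eta}\tau\hat u,\hat v)$. Reflecting both $u$
and $v$ by $\xi\mapsto-\xi$ multiplies $p_{jm}$ by $(-1)^{j+m}$.
\end{prop}

\begin{proof}
We let $\rho$ and $\rho'$ range over unit intervals. All bounds below grow
polynomially with the position of the intervals, decrease rapidly in $\eta$, and
hold for $\eta$-derivatives as well.

\emph{Step 1: smoothness.} We have
$\mathbf D\mathbf H[f]=\mathbf H[\zeta f]=\mathbf H[f]\mathbf D$, the second
equality on inputs that are smooth and compactly supported in $\rho>0$. Since
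$\mathbf D-\gamma\pa_\rho$ is tangential, induction shows that
$\pa_\rho^iH_j[f]\pa_\rho^l$ is a finite sum of terms $BH_{j'}[\zeta^pf]B'$. Here
$B,B'$ are tangential differential operators with polynomial coefficients. By
\eqref{e:order0}, each $(\rho,\rho')$-derivative of $b_j$ is the kernel of an
operator on $L^2$ whose norm grows polynomially in $\sigma$. On an interval the
inclusion $H^1\subset L^2$ is Hilbert--Schmidt. So all these derivatives are
square integrable, and $b_j$ is smooth up to the boundary, with each $C^m$ norm
polynomially bounded in $\sigma$.

\emph{Step 2: expansion.} Let $|\sigma|\ge1$. A \emph{word} is a product of
constant matrices and of the following factors, and its weight is the sum of
their weights:
\[
\sigma\ \ (\text{weight }-1);\qquad
\xi_i,\pa_{\xi_i},\eta,\pa_\eta,\zeta,\Pi,E\ \ (\text{weight }0);\qquad
\pa_\sigma,\rho,G\ \ (\text{weight }1).
\]
The words in $V$ and in $\cD_j$, $j\ge1$, have weight at least $0$. Those in $Y$
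have weight at least $1$. By Lemma~\ref{l:res}, $R_j$ is modulo $\Psi^{-N}$ a
finite sum of words of weight at least $0$, and the words of a given weight do
not change once $N$ is large.

A word without $E$ is polynomial in $\zeta$ and contributes nothing to $H_j[f]$.
This disposes of $\sigma\le-1$, where $E=0$. Let $\sigma\ge1$, and let
$\mathcal P$ be the space of polynomials in $\rho$ times $e^{-\sigma\rho}$. It is
preserved by $\rho,Q,Q^*$ and their $\sigma$-derivatives. The $\sigma$-derivatives
of $\Pi$ have kernels in $\mathcal P\otimes\mathcal P$. Since $\hat u\varphi$ does
not depend on $\sigma$, a word containing $E$ contributes a kernel in
$\mathcal P\otimes\mathcal P$. By homogeneity under
$(\sigma,\rho)\mapsto(s\sigma,\rho/s)$, a word of weight $m$ contributes a kernel of
the form of the $m$-th term of \eqref{e:symbol}. Its operator norm is
$O(\sigma^{-m})$.

This defines $p_{jm}$ and shows that $\|r_{jN}\|_{\rm op}=O(\jb\sigma^{-N})$. By
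Step~1, each $C^{m'}$ norm of $r_{jN}$ is bounded by a power of $\jb\sigma$ with
exponent independent of $N$. Apply \eqref{e:interp} to $r_{jN_1}$ with $N_1$
large, and add back the explicit terms with $N\le m<N_1$. This gives
\eqref{e:rem}. The only word of weight $0$ in $R_0$ is $E$, which gives $p_{00}$.

\emph{Step 3: parity.} Give $h$, $y$, $\pa_y$, $\sigma$, $\pa_\sigma$ odd parity, and
$\eta$, $\pa_\eta$ even parity. Every monomial of $P_h$ is odd, and the rules
\eqref{e:rules} preserve parity. So the substitution
$(\xi,\zeta)\mapsto(-\xi,-\zeta)$ multiplies a word of weight $m$ in $\cD_j$, or in
$W-\zeta$ for $j=0$, by $(-1)^{j+m+1}$. It also sends $E$ to $-E$. The sign is
therefore $(-1)^{m+1}$ in $V$, $(-1)^m$ in $Y$, and $(-1)^{j+m+1}$ in $R_j$. The
map $\zeta\mapsto-\zeta$ preserves the oriented contour $\mathcal C$ and reverses
$f(\zeta)d\zeta$. This gives the sign $(-1)^{j+m}$.
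\end{proof}

\section{Heat kernel expansions near the boundary}\label{s:kernel}

\subsection{Uniform estimates}
Write $\pa_{(h)}=(\pa_\xi,h\pa_\theta,h\pa_\rho)$.

\begin{prop}\label{p:apriori}
Let $\epsilon>0$. Every $\pa_{(h)}$-derivative of $K_h(y,y')$ in $y$ and $y'$ is
$O(h^{-2})$, uniformly for $y,y'$ in a bounded set with $\rho,\rho'\ge\epsilon h$. If
$Z(q)$ holds at $x$, one may take $\epsilon=0$.
\end{prop}

\begin{proof}
We work in a fixed bounded subset of $\ol M_0$. Cutoffs $\chi,\chi'$ are supported
there and independent of $h$, and $\chi'=1$ near the support of $\chi$. On this
set
\[
P_h=P^\flat+hC_1\cdot\pa_{\xi,\theta}+C_2,\qquad
P^\flat=\sum_{j<n}(e_j\pa_{\bar z_j}-e_j^*\pa_{z_j})
+(\gamma\pa_\rho-i\gamma_0\pa_\theta),
\]
with $C_1,C_2$ bounded in $C^\infty$. We cut off $C_1,C_2$ outside the set. Put
\[
\Lambda=(1-\Delta_\xi-h^2\pa_\theta^2)^{1/2},\quad
\Lambda_0=(1-h^2\pa_\theta^2)^{1/2},\quad
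\|v\|_{s,l}=\|\Lambda^s\Lambda_0^lv\|,\quad\|v\|_s=\|v\|_{s,0}.
\]
For $w\in\bigcap_m\Dom P_h^m$, call a quantity \emph{controlled} if it is at most
$C\sum_{j\le m}\|P_h^jw\|$ with $C,m$ independent of $h$ and $w$.

We use the multipliers $\omega=\Lambda^s\Lambda_0^l(1+\delta\Lambda)^{-|s|-|l|-1}$.
Uniformly in $h,\delta\in(0,1]$, their symbols satisfy
$\omega(p)\le C\jb{p-p'}^C\omega(p')$, and also $|\nabla\omega|\le C\omega/\Lambda$ if
$l=0$. Let $\phi$ range over a bounded subset of $C_c^\infty$. By Schur's test
$\omega\phi\omega^{-1}$ is uniformly bounded, and for $l=0$ a commutator of $\phi$
with a power of $\omega$ gains a factor $\Lambda^{-1}$. For $\delta>0$, the
computations below pass from smooth forms to $\Dom P_h$ by density. We then let
$\delta\to0$.

\emph{Step 1.} The two parts of $P^\flat$ anticommute, and the first preserves the
boundary condition. So $\|\nabla_\xi v\|^2\le2\|P^\flat v\|^2$ for $v$ satisfying
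that condition. As $\omega$ commutes with $P^\flat$,
\[
\|\omega\nabla_\xi v\|\le C\big(\|\omega P_hv\|+h\|\omega\nabla_\xi v\|
+\|\omega\Lambda_0v\|\big).
\]
For small $h$ and $v\in\Dom P_h$ supported in our set, we get
\begin{equation}\label{e:partial}
\|v\|_{s+1,l}\le C(\|P_hv\|_{s,l}+\|v\|_{s,l+1}).
\end{equation}
By induction, $\|\chi w\|_{m,-m}$ is controlled for all $m\ge0$.

\emph{Step 2.} Interior elliptic estimates for $hP_h$ on balls of radius
$\epsilon h/4$, summed over a covering, show that $\|\chi w\|_{0,m}$ is controlled
if the norm is taken over $\rho\ge\epsilon h$. Since
$\|v\|^2_{m/2}\le\|v\|_{m,-m}\|v\|_{0,m}$, all $\|\chi w\|_s$ are controlled over
this region.

\emph{Step 3.} Assume $Z(q)$ at $x$, and let $v,w$ have degree $q$. Let $D_0$ be
the operator \eqref{e:Dk} with $k=0$. The subelliptic estimate of Kohn and
H\"ormander \cite[\S\S2.4, 3.2]{FK72} says that
$\|v\|_{H^{1/2}(M)}\le C(\|D_0v\|+\|v\|)$ for $v\in\Dom D_0$ supported near $x$. On
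our set $hk\Gamma=O(1)$, so rescaling gives $\|v\|_{0,1/2}\le C(\|P_hv\|+\|v\|)$. By
\eqref{e:partial} the same bound holds for $\|v\|_{1,-1/2}$, hence for
$\|v\|_{1/2}$. Apply it to $\chi\omega v=\omega v-[\omega,\chi]v$, where $l=0$ and
$\chi=1$ on the support of $v$. Since $\|[P_h,\omega]v\|\le C\|\omega v\|$, we obtain
\begin{equation}\label{e:sub1}
\|v\|_{s+1/2}\le C(\|P_hv\|_s+\|v\|_s).
\end{equation}

Next put $g=P_hw$ and $\phi=[P_h,\chi]$. Then
$\|\omega\chi g\|^2=(P_h\chi\omega^2\chi g,\chi'w)$, and
\[
P_h\chi\omega^2\chi g=\big(\phi\omega^2+\omega^2\phi+\chi[P_h,\omega^2]\big)\chi g
+[\chi,\omega^2]\phi g+\chi\omega^2\chi P_hg .
\]
Hence
$\|\omega\chi g\|^2\le C(\|\omega\chi g\|+\|\chi'g\|_{s-1}+\|\chi P_hg\|_s)\|\chi'w\|_s$,
and so
\begin{equation}\label{e:sub2}
\|\chi P_hw\|_s\le C\big(\|\chi'w\|_s+\|\chi P_h^2w\|_s+\|\chi'P_hw\|_{s-1}\big).
\end{equation}
The form $P_h^2w$ again has degree $q$. By \eqref{e:sub1}, \eqref{e:sub2} and
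induction on $2s$, all $\|\chi P_h^jw\|_s$ are controlled.

\emph{Step 4.} The operator $h\pa_\rho-h\gamma^{-1}P_h$ is of first order in
$(\pa_\xi,h\pa_\theta)$, with coefficients bounded in $C^\infty$. So for $w$ of
degree $q$, all $\|\chi\pa_{(h)}^\alpha w\|$ are controlled over $\rho\ge\epsilon h$,
with $\epsilon=0$ allowed under $Z(q)$. By Sobolev's inequality in the variables
$(\xi,\theta/h,\rho/h)$, the quantity $h|\pa_{(h)}^\alpha w(y)|$ is controlled there.
Thus the functional $g\mapsto\pa_{(h)}^\alpha(e^{-tP_h^2/2}g)(y)$ has norm $O(h^{-1})$
on $L^2$ forms of degree $q$. The semigroup property finishes the proof.
\end{proof}

\subsection{An expansion valid in both layers}
With $u,v$ as in Proposition~\ref{p:symbol}, put
\[
K_h^{u,v}(\rho,\rho')=\int\big\langle K_h(\xi,h\theta,\rho;\xi',h\theta',\rho')
u(\xi',\theta'),v(\xi,\theta)\big\rangle\,d\xi\,d\theta\,d\xi'd\theta' .
\]

\begin{prop}\label{p:two}
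Whatever the Levi form, for every $N$ and $0<\rho,\rho'\le\rho_0/h$,
\[
K_h^{u,v}(\rho,\rho')=\sum_{j<N}h^j\int_\R b_j(\sigma,h\sigma,\rho,\rho')\,d\sigma
+O\big(h^{N-2}\jb{\rho,\rho'}^{C_N}\big).
\]
\end{prop}

\begin{proof}
Let $\varphi,\psi$ have $L^2$ norm one and be supported in unit intervals of
$[0,\rho_0/h]$. We suppress factors that are polynomial in $\zeta$ and in the
position of the intervals. Note that $I_h\hat u=h^{-1}u(\xi,\theta/h)=:u_h$.

Put $w=\sum_{j<N}h^jR_j(\hat u\varphi)$. By \eqref{e:order0}, the estimate
\eqref{e:planch} applies to each $R_j(\hat u\varphi)$. These forms satisfy the
boundary condition, and the equations defining them show that
$\pa_\rho I_hw\in L^2$. Let $\chi$ be a cutoff in the chart equal to $1$ on
$|y|\le2\rho_0$. Then $\chi(hy)I_hw\in\Dom P_h$, and
\[
(P_h-\zeta)\big(\chi(hy)I_hw\big)=u_h\varphi+O(h^{N-3/2})\quad\text{in }L^2 .
\]
Indeed, the terms of order less than $N$ sum to $u_h\varphi$ by the definition of
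$\mathbf R$. Every other term, including the Taylor remainders, carries a factor
$h^N$, a polynomial weight and at most one factor $\pa_\theta$ or $\sigma=\eta/h$. So
it is $O(h^{N-3/2})$ by \eqref{e:planch}. The cutoff contributes $O(h^\infty)$, also
by \eqref{e:planch}.

Now use $\|(P_h-\zeta)^{-1}\|\le1$ and \eqref{e:cauchy}, and pair with $v_h\psi$,
whose norm is $O(h^{-1/2})$. This proves the assertion in operator norm.

Step~1 of Proposition~\ref{p:symbol} applies to $f(P_h)$, with the tangential
derivatives falling on $u_h$ and $v_h$. So each $C^m$ norm of $K_h^{u,v}$ is
bounded by a power of $h^{-1}$. By \eqref{e:symbol} and \eqref{e:rem}, the $C^m$
norm of $\int b_j\,d\sigma$ is $O(h^{-2-m})$. Applying \eqref{e:interp} with a
larger $N$ gives the pointwise bound.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\Phi$ be a Schwartz function and $p$ an integer. Substituting $\eta=h\sigma$
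and using Taylor's formula at $\eta=0$, we find
\begin{equation}\label{e:sal}
\int_1^\infty\sigma^{-p}\Phi(h\sigma)\,d\sigma\sim
h^{p-1}\Big(c_\Phi-\frac{\Phi^{(p-1)}(0)}{(p-1)!}\log h\Big)
+\sum_{i\ge0}c_{\Phi,i}h^i .
\end{equation}
For $p\le0$ the logarithm is absent and $c_\Phi=\int_0^\infty\eta^{-p}\Phi\,d\eta$.

By \eqref{e:AK}, testing $A_{(k)}$ against $u$ and $v$ gives
$h^2K_h^{u,v}(h\rho,h\rho')$. Let $\rho,\rho'$ be bounded, and insert
Propositions~\ref{p:two} and~\ref{p:symbol}. By \eqref{e:rem}, the integral
$\int r_{jN}(\sigma,h\sigma,h\rho,h\rho')\,d\sigma$ is of class $C^{N-3}$ in
$h\in[0,1]$. It enters with the factor $h^{j+2}$. The term indexed by $(j,m)$ is
$h^{j+2}$ times \eqref{e:sal}, with
\[
p=m-1,\qquad\Phi(\eta)=p_{jm}(\eta,\eta\rho,\eta\rho')e^{-\eta(\rho+\rho')}.
\]
It contributes a multiple of $h^{j+m}$, a power series starting at $h^{j+2}$,
and, only if $m\ge2$, a multiple of $h^{j+m}\log h$.

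This proves \eqref{e:main} in the weak sense of Lemma~\ref{l:upgrade}. The term of
order $h^0$ comes from $p_{00}$ alone and equals \eqref{e:A0}. By
Proposition~\ref{p:apriori}, $A_{(k)}$ is bounded in every $C^m$ on compact subsets
of $M_0\times M_0$, and of $\ol M_0\times\ol M_0$ under $Z(q)$. So
Lemma~\ref{l:upgrade} gives the expansions. If $Z(q)$ fails, then
\eqref{e:mehler} and Lemma~\ref{l:Zq} give
\[
\tr A_0(t,y,y)=\frac1\pi\int_0^\infty\eta e^{-2\eta\rho}
\cH_q(t,\dot R^\eta_x)\,d\eta\ge\frac c{4\pi\rho^2}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:dep}}
Here there is only one layer. We may assume $\epsilon\le1/4$. With
$\pa_\rho=\nabla\rho/|d\rho|^2$, Lemma~\ref{l:coord} holds as before, except that now
$\sqrt2\,\ol Z_n=|d\rho|(\pa_\rho-iT)$.

Normalizing the frame conjugates $\dbar$ by $(ha(k\rho))^{1-\tau}$. By
integrability of the CR structure on the level sets of $\rho$, a term of $\dbar$
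that contains $e_n^*$ also contains $e_n$. The normal derivative of the
conjugating factor drops out, because $e_n(1-\tau)=0$. So the conjugation
multiplies by $ha(k\rho)$ the terms containing $e_n$ but not $e_n^*$, and fixes the
others.

Let $P$ be the pull-back by $F_k$ of the new operator $hD_k$, and let
$g=|d\rho|\circ F_k$. On $|y|\le k^\epsilon$, Taylor's formula gives
\[
g^{-1}(P-\zeta)\sim D^a-\zeta+\sum_{j\ge1}h^jV_j,
\]
where
\begin{equation}\label{e:Da}
D^a=\cD_b(-i\pa_\theta)+\tfrac1{\sqrt2}\big(e_n\,a(\rho)(\pa_\rho-i\pa_\theta)
-e_n^*(\pa_\rho+i\pa_\theta)\,a(\rho)\big).
\end{equation}
The $V_j$ are tangential of first order, with coefficients polynomial in
$y,a(\rho),\zeta$. The remainder after $N$ terms is tangential, with coefficients
$O(h^N\jb{y,\zeta}^C)$.

The first order coefficients of $D^a$ grow at most linearly. So $D^a$, with the
boundary condition, is self-adjoint by the cutoff argument, and
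$[D^a,\log\jb y]$ is bounded. Conjugate by $\jb y^s(1+\delta\jb y)^{-s}$ and let
$\delta\to0$. This shows that $(D^a-\zeta)^{-1}$ is bounded on $\jb y^{-s}L^2$ for
$|\operatorname{Im}\zeta|\ge C(s+1)$. Moreover $\pa_\theta$ commutes with $D^a$, and
$[\pa_\xi,D^a]$ is a constant matrix combination of $1$ and $\pa_\theta$. So the
resolvent also preserves tangential regularity in these weighted spaces.

Given $N$, take $s$ large and $|\operatorname{Im}\zeta|=C(s+1)$. For a test form
$u$, solve $g^{-1}(P-\zeta)w=g^{-1}u$ order by order up to $h^{N-1}$, and cut off
at $|y|\sim k^\epsilon$. This gives $w\in\Dom P$ with
$(P-\zeta)w=u+O(h^N\jb\zeta^C\|u\|_{C^l})$ in $L^2$. Formula \eqref{e:cauchy} on
the wider strip then gives the expansion weakly, with leading term
$e^{-t(D^a)^2}$.

By Lemma~\ref{l:upgrade} it remains to bound $A_{(k)}$ in $C^\infty$. The operator
$P^2$ is the $\dbar$-Neumann Laplacian of the rescaled complex structure, metric
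and connection. These converge in $C^\infty$ on compact subsets of $\ol M_0$, the
limit metric is nondegenerate, and the Levi forms converge to $\cL_x$. Thus
\[
\|\chi w\|_{H^{s+1}}\le C(\|\chi'P^2w\|_{H^s}+\|w\|)
\]
holds uniformly in $k$ for $w\in\Dom P^2$ of degree $q$. In $M_0$ this is
ellipticity. Up to the boundary, under $Z(q)$, it is Kohn's local estimate
\cite{FK72}, used in the same way in \cite{Be05} and
\cite[Proposition 4.4]{HMZ26}. Its constant depends only on finitely many
derivatives of the data, and on lower bounds for the metric and for the Levi
eigenvalues occurring in $Z(q)$. Iteration, Sobolev's inequality and the
semigroup property give the bound. \qed

\section{Heat trace expansion and semi-classical Weyl law}\label{s:trace}

\subsection{Proof of the expansion \eqref{e:trace}}
We now take $h=(t/k)^{1/2}$ and $f(\zeta)=e^{-\zeta^2}$. Then $P_h$ has the same
form as before, with $\Gamma$ replaced by $t\Gamma$. So
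Propositions~\ref{p:symbol}, \ref{p:apriori} and~\ref{p:two} hold uniformly for
$0<t\le t_0$, with time $1$ and curvature $t\cR^L$.

\emph{Step 1: localization.} Suppose that two sets of geometric data agree on a
ball of radius $dh$, where $d\ge1$. Then their operators $f(P_h)$, compressed to
the ball of half that radius, differ by $O(d^{-\infty})$ in norm. Indeed, the
resolvents $R,\tilde R$ satisfy $R\chi-\chi\tilde R=-R[P_h,\chi]\tilde R$ for a cutoff
$\chi$ in the ball. Also
$\chi_1\tilde R\chi_0=\chi_1\tilde R[P_h,\chi_2]\tilde R\chi_0$ if $\chi_2=1$ on the
support of $\chi_1$ and $\chi_2=0$ on that of $\chi_0$. Iterating with nested
cutoffs gains a factor $O(1/d)$ each time. Pointwise bounds follow from
\eqref{e:interp}, using Proposition~\ref{p:apriori} and interior elliptic
estimates for the derivatives.

Near a point of $X$ we may therefore replace $M$ by a small smoothly bounded open
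set that coincides with $M$ there, at the cost of $O(h^\infty)$. On that set $L$
is trivial, so $k$ may be real. Then $h$ ranges over an interval independent of
$t$, and Lemma~\ref{l:upgrade} gives constants uniform in $t$.

Near any point of $\ol M$ we may also transplant the metric of $M'$ and the weight
of $L$ to the trivial bundle over $\mathbb P^n$. By \cite[Theorem 1.1]{MMZ15}, on a
closed Hermitian manifold
\begin{equation}\label{e:MMZ}
\tr e^{-\frac tk\Box^q_k}(p,p)\sim\sum_{j\ge0}h^{2j-2n}\mathsf e_j(t,p),\qquad
\mathsf e_0=t^n\cH_q(t,\dot\cR^L_p),
\end{equation}
uniformly for $k\in\mathbb N$ and $0<t\le t_0$, with $\mathsf e_j$ smooth up to
$t=0$. By localization the $\mathsf e_j$ patch to smooth functions near $\ol M$,
and \eqref{e:MMZ} holds for $M$ at distance at least $\rho_0$ from $X$.

In the chart at $x$ put $\kappa_h(\rho)=\tr K_h(0,0,\rho;0,0,\rho)$, and define
$\tilde\kappa_h$ likewise for $\mathbb P^n$. Let $M_h$ be the set of points of $M$ at
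distance more than $h$ from $X$. The volume density of the chart at $(0,0,\rho)$ is
that of $dv$ relative to $d\rho\,dv_X$. Hence
\begin{equation}\label{e:split}
h^{2n}\Tr e^{-\frac tk\Box^q_k}\sim\sum_jh^{2j}\int_{M_h}\mathsf e_j\,dv
+h\int_X\Big(\int_0^1\kappa_h\,d\rho
+\int_1^{\rho_0/h}(\kappa_h-\tilde\kappa_h)\,d\rho\Big)dv_X .
\end{equation}
The integrals over $M_h$ are smooth in $h$ up to $h=0$. It remains to expand the
two inner integrals, uniformly in $x$ and $t$.

\emph{Step 2: the region $\rho\le1$.} Put
$\Phi_{jm}(\eta)=\int_0^\infty p_{jm}(\eta,s,s)e^{-2s}ds$. Integrating
\eqref{e:symbol} over $\rho=\rho'\in[0,1]$ gives
\[
\int_0^1b_j\,d\rho=\mathbf 1_{\sigma\ge1}\sum_{m<N}\sigma^{-m}\Phi_{jm}(\eta)
+O(\jb\sigma^{1-N}),
\]
with the same bound for $\eta$-derivatives. By Proposition~\ref{p:two} and
\eqref{e:sal}, $h\int_0^1K_h^{u,v}(\rho,\rho)\,d\rho$ has an expansion. It consists
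of a power series in $h$ with constant term $\int_0^\infty\Phi_{00}\,d\eta$, and of the
terms
\begin{equation}\label{e:logs}
-h^{j+m}\log h\;\frac{\Phi_{jm}^{(m-1)}(0)}{(m-1)!},\qquad j\ge0,\ m\ge1 .
\end{equation}
By Proposition~\ref{p:apriori}, the function
$h^2\int_0^1K_h(\xi,h\theta,\rho;\xi',h\theta',\rho)\,d\rho$ is bounded in $C^\infty$.
So Lemma~\ref{l:upgrade} allows us to evaluate the expansion at
$(\xi,\theta)=(\xi',\theta')=0$.

If $j+m$ is odd, the kernel defined by \eqref{e:logs} is odd in $(\xi,\xi')$ and
vanishes at the origin. Only the logarithmic terms $h^{2i}\log h$, $i\ge1$,
remain. The constant term has the kernel
\[
\frac1{2\pi}\int_0^\infty e^{i\eta(\theta-\theta')}e^{-\Box^q_\eta}(\xi,\xi')\,\tau\,d\eta ,
\]
which converges absolutely by Lemma~\ref{l:Zq}. Its trace at the origin is
\[
\frac1{2\pi}\int_0^\infty\cH_q(1,t\dot\cR^L_{b,x}+2\eta\dot\cL_x)\,d\eta
=\frac{t^n}{2\pi}\int_0^\infty\cH_q(t,\dot R^\eta_x)\,d\eta .
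\]

\emph{Step 3: the region $\rho\ge1$.} Put $g_h=\kappa_h-\tilde\kappa_h$, and set all
kernels equal to zero for $\rho>\rho_0/h$. For $\rho=\rho'\ge1$, the functions $b_j$
and their $\eta$-derivatives decrease rapidly in $\sigma$, with bounds polynomial in
$\rho$. So $\int b_j(\sigma,h\sigma,\rho,\rho)\,d\sigma$ is smooth in $h$. Interior
elliptic estimates bound each derivative of $K_h$ near $(0,0,\rho)$ by a power of
$\rho$. Proposition~\ref{p:two} and Lemma~\ref{l:upgrade} therefore expand
$\kappa_h(\rho)$ in nonnegative powers of $h$, with constants polynomial in $\rho$.

The same proof applies to $\tilde\kappa_h$. In that case $\rho$ ranges over $\R$ in
Section~\ref{s:model}, with $\Pi=0$ and $G=\mathcal N^{-1}$. Thus
\[
g_h(\rho)=\sum_{j<N}h^jg_j(\rho)+O(h^N\rho^{C_N})\qquad(\rho\ge1).
\]
On the other hand, Step~1 with $d=\rho$ gives $g_h=O(\rho^{-\infty})$, uniformly in
$h$. Taking $h$ proportional to a large negative power of $\rho$, we see by
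induction that every $g_j$ is $O(\rho^{-\infty})$. The remainder is then both
$O(h^N\rho^{C_N})$ and $O(\rho^{-\infty})$, hence $O(h^{N/2}\rho^{-2})$. So
$\int_1^\infty g_h\,d\rho\sim\sum h^j\int_1^\infty g_j\,d\rho$.

Inserting Steps 2 and 3 in \eqref{e:split} proves \eqref{e:trace} and
\eqref{e:Theta0}. \qed

\subsection{The first logarithmic term}

\begin{prop}\label{p:log}
Assume $Z(q)$ on $X$ and let $\beta\in\R$. Near $X$, multiply the metric by
$e^{\beta\rho}$ on the orthogonal complement of $\pa_\rho$ and $T$. Then $\Xi_1(t)$
changes by
\[
-\frac{\beta t^n}{8\pi}\int_X\pa_t\cH_q(t,\dot\cR^L_{b,x})\,dv_X(x).
\]
\end{prop}

\begin{proof}
The function $\rho$, the coordinates and $\Gamma$ are unchanged. The new frame and
volume density conjugate $\dbar$ by $e^{\beta\rho\nu/2}$, where
$\nu=\sum_{j<n}e_j^*e_j$. So $\cD_0$ is unchanged, and $\cD_1$ changes by
\[
-\tfrac\beta2\big(\rho\cD_b(0)+\nu\gamma_0+\rho^2c'\big)
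\]
with a constant matrix $c'$. By \eqref{e:logs}, the coefficient of
$h^2\log(k/t)$ is $\frac12(\Phi_{02}'(0)+\Phi_{11}(0))$, and only $\Phi_{11}$ changes.

The part of weight $1$ of $R_0$ is
$R'=(1-E\ell\gamma_0)G(1-\ell\gamma_0E)-E\rho cE$. Hence the part of weight $1$ of
$R_1$ changes by
\[
\tfrac\beta2\big(E\rho\cD_b(0)E+E\nu\gamma_0R'+R'\nu\gamma_0E\big).
\]
To compute the trace we may take $u,v$ both normal or both tangential. Each term
begins or ends with $\Pi$. So the normal case gives zero, and in the tangential
case the trace in $\rho$ is unchanged if we multiply by $\Pi$ on both sides. The
last two terms then become $-E\nu\gamma_0G\ell\gamma_0E$ and
$-E\ell\gamma_0G\nu\gamma_0E$. Both vanish, because $\gamma_0$ and $G$ exchange
tangential and normal forms.

Since $\Pi\rho\Pi=\Pi/(2\sigma)$, at $\eta=0$ we are left with
$\frac\beta{4\sigma}\cD_b(\cD_b-\zeta)^{-2}\Pi$. The contour integral turns this into
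\[
-\frac\beta{4\sigma}\cD_bf'(\cD_b)\Pi=\frac\beta{2\sigma}\cD_b^2e^{-\cD_b^2}\Pi .
\]
So the density of $\Xi_1$ at $x$ changes by
\[
\frac\beta{8\pi}\tr\big(\Box^q_0e^{-\Box^q_0}\big)(0,0)
=-\frac\beta{8\pi}\,\pa_s\cH_q(s,t\dot\cR^L_{b,x})\big|_{s=1},
\]
where $\Box^q_0$ is the model operator at $\eta=0$. Finally,
$\cH_q(s,t\dot\cR^L_{b,x})=t^{n-1}\cH_q(st,\dot\cR^L_{b,x})$.
\end{proof}

As a function of $t$, each factor $\psi(\pm\mu_j)$ in the proof of
Lemma~\ref{l:Zq} is a geometric series with positive terms, or is $1/(2\pi t)$.
Hence $\cH_q(\cdot,R)$ is the Laplace transform of a positive measure $\nu_q(R)$ on
$[0,\infty)$. If $n\ge2$ and $q<n$, then $\cH_q(t,\dot\cR^L_{b,x})\to\infty$ as
$t\to0$. Its measure is then not concentrated at $0$, so its $t$-derivative is
strictly negative. Thus $\Xi_1(t)$ vanishes for exactly one value of $\beta$. This
completes the proof of Theorem~\ref{t:trace}.

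\subsection{Semi-classical Weyl law}
Let $N^q_k(\lambda)$ be the number of eigenvalues of $\Box^q_k$ in $[0,k\lambda]$,
with multiplicity.

\begin{cor}\label{c:weyl}
Assume $Z(q)$ on $X$, fix any Hermitian metric, and put
\[
\mu^q=\int_M\nu_q(\dot\cR^L)\,dv
+\frac1{2\pi}\int_X\int_0^\infty\nu_q(\dot R^\eta_x)\,d\eta\,dv_X(x).
\]
Then $k^{-n}N^q_k(\lambda)\to\mu^q([0,\lambda])$ whenever $\mu^q(\{\lambda\})=0$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:trace}, the Laplace transforms of $k^{-n}dN^q_k$ converge for
every $t>0$ to that of $\mu^q$. The continuity theorem for Laplace transforms
\cite[\S XIII.1]{Fe71} gives convergence of the distribution functions at every
continuity point of the limit.
\end{proof}

This passage from the heat trace to the counting function follows
\cite[\S3.2.2]{MM07} and \cite[\S5.4]{HMZ26}. The atom $\mu^q(\{0\})$ is the
constant in Berman's weak Morse inequality \cite{Be05}, which thus follows from
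the heat equation for any fixed metric.

\end{document}
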